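\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ib}{\overline{\iota}}
\newcommand{\ap}[1]{\alpha^{g;+}_{#1}}
\newcommand{\am}[1]{\alpha^{-}_{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf A Short Proof of $\alpha\sigma$-Reciprocity\\ for Twisted Representations of Conformal Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
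\maketitle

\begin{abstract}
Let $\cB\subset\cA$ be a finite index inclusion of strongly additive conformal nets, and let $g$ be an automorphism of $\cA$ preserving $\cB$.
Nojima attached two induced endomorphisms of $\cA$ to each $g$-twisted representation of $\cB$ and proved that both satisfy $\alpha\sigma$-reciprocity.
We give a short proof of this theorem.
Each induced endomorphism agrees with the $g$-twisted representations of $\cA$ on a half-line, and $\cA$ is generated by $\cB$ and one operator localized in that half-line, so reciprocity follows from locality.
We also give short proofs of Nojima's theorems on intertwiner spaces, common subsectors and the relative braiding.
\end{abstract}

\section{Introduction}

A conformal net describes a chiral conformal field theory by assigning von Neumann algebras to the intervals of the circle.
After one point of the circle is removed, its representations can be realized as endomorphisms localized in a bounded interval $I_0$ of the line.

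For a finite index inclusion of nets $\cB\subset\cA$, Longo and Rehren~\cite{LR95} extended such an endomorphism $\lambda$ of $\cB$ to endomorphisms $\alpha^\pm_\lambda$ of $\cA$, and restricted an endomorphism $\beta$ of $\cA$ to an endomorphism $\sigma_\beta$ of $\cB$.
These operations were studied by Xu~\cite{Xu98} and by B\"ockenhauer and Evans~\cite{BE1,BE3}.
The fact that they are adjoint to each other on representations is known as $\alpha\sigma$-reciprocity.

In the presence of a symmetry $g$ there are also the $g$-twisted representations of M\"uger~\cite{Mueg05}.
They act trivially to the left of $I_0$ and as $g$ to the right.
Nojima~\cite{Noj20} defined two inductions $\ap\lambda$ and $\am\lambda$ for them, and proved
\begin{equation}\label{eq:intro}
\langle\ap\lambda,\beta\rangle=\langle\lambda,\sigma_\beta\rangle=\langle\am\lambda,\beta\rangle
\end{equation}
for all $g$-twisted representations $\lambda$ of $\cB$ and $\beta$ of $\cA$.
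A categorical form of these inductions was later given by Oikawa~\cite{Oik23}.

The content of \eqref{eq:intro} is that an operator $t\in\cA(I_0)$ which intertwines $\lambda$ with $\beta$ on $\cB(I_0)$ also intertwines the induced endomorphism with $\beta$ on $\cA(I_0)$.
Following~\cite{BE1}, Nojima checks this on a generator $v$ of $\cA(I_0)$ over $\cB(I_0)$.
The computation uses the commutativity and the equivariant structure of the Q-system, the naturality and hexagon identities of the crossed braiding, and a formula for the braiding of $\sigma_\beta$.
In the untwisted case Xu~\cite[Theorem 3.8]{Xu05} has another approach to intertwiners, which also covers inclusions of infinite index.
He moves $t$ into a relative commutant by charge transporters, and identifies that commutant by means of his notion of a strongly additive pair.

In this article we check the relation on a different generator.
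Every interval $L$ carries an operator $v_L$ which generates $\cA$ over $\cB$.
If $L$ lies to the right of $I_0$, then $\ap\lambda$ and $\beta$ both send $v_L$ to $g(v_L)$, and $t$ commutes with $g(v_L)$ by locality.
For $\am\lambda$ we take $L$ to the left.
Since $t$ intertwines on all of $\cB$ by strong additivity, this proves the theorem.
None of the four ingredients of Nojima's computation is needed, and neither is the theory of strongly additive pairs.
The braiding enters only when we unwind the definition of the induced endomorphisms.

The theorems below are Nojima's, in their original generality, and our contribution is the proofs.
Several steps have precedents.
The description of induction by charge transporters goes back to Roberts; see \cite[Proposition 3.9]{LR95} and \cite[Proposition 3.1]{Xu05}.
The resulting localization in a half-line is in~\cite{LR95}, and its twisted form is \cite[Proposition 4.8]{Noj20}.
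The passage from local to global intertwiners by strong additivity is that of \cite[Lemma 2.4]{BE1}.
We prove these steps where we use them.
Apart from the basic properties of nets and of M\"uger's category, we quote only the existence and uniqueness of conjugates, which are needed already to define the inductions.

Section~\ref{sec:pre} recalls conjugates of subfactors, and Section~\ref{sec:nets} recalls nets and twisted representations.
In Section~\ref{sec:ind} we define the inductions, prove the key Lemma~\ref{lem:key}, and treat in turn intertwiner spaces, common subsectors, reciprocity and the relative braiding.
The reciprocity theorem is Theorem~\ref{thm:rec}, and it can be read directly after Lemma~\ref{lem:key}.

\section{Preliminaries}\label{sec:pre}

All homomorphisms are unital and $*$-preserving.
For homomorphisms $\rho_1,\rho_2\colon N\to M$ of $*$-algebras we put
\[
\Hom(\rho_1,\rho_2)=\{t\in M: t\rho_1(n)=\rho_2(n)t\ \text{ for all } n\in N\},\qquad
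\langle\rho_1,\rho_2\rangle=\dim\Hom(\rho_1,\rho_2).
\]
If this space contains an isometry, $\rho_1$ is a \emph{subobject} of $\rho_2$.

Let $N\subset M$ be a type III subfactor of finite index $d^2$, with inclusion map $\iota$.
A \emph{standard solution} for $N\subset M$ consists of a homomorphism $\ib\colon M\to N$ and elements $w\in N$, $v\in M$ with $w^*w=v^*v=d$ and
\begin{equation}\label{eq:conj}
vm=\ib(m)v,\qquad wn=\ib(n)w,\qquad w^*v=1=w^*\ib(v)\qquad(m\in M,\ n\in N).
\end{equation}
Standard solutions exist, and any other one has the form $(\Ad u\circ\ib,\,uw,\,uv)$ for a unitary $u\in N$~\cite[Section 3]{LR97}.
The next lemma is well known.

\begin{lemma}\label{lem:frob}
\begin{enumerate}
\item[(i)] Every $m\in M$ equals $nv$ for a unique $n\in N$, and $\ib$ is injective.
\item[(ii)] For homomorphisms $\lambda\colon N\to N$ and $\rho\colon N\to M$, the map $t\mapsto\ib(t)w$ is a linear bijection from $\Hom(\iota\lambda,\rho)$ onto $\Hom(\lambda,\ib\rho)$, with inverse $r\mapsto v^*r$.
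\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:conj}, $w^*\ib(m)v=m$ and $w^*\ib(nv)=n$.

(ii) The first two relations in \eqref{eq:conj} show that the maps take values in the stated spaces.
Moreover $v^*\ib(t)w=tv^*w=t$ and $\ib(v^*r)w=\ib(v^*)wr=r$.
\end{proof}

\section{Conformal nets and twisted representations}\label{sec:nets}

\subsection{Conformal nets and subnets}

Let $\cA$ be a local M\"obius covariant net on $S^1$; see~\cite{GF93} for the axioms and their standard consequences.
We restrict it to $\RR=S^1\setminus\{-1\}$, and an \emph{interval} is a nonempty bounded open interval of $\RR$.
We write $I<J$ if $\sup I\le\inf J$, we put $I^\perp=\RR\setminus\overline I$, and $I\vee J$ is the smallest interval containing $I$ and $J$.
The algebras $\cA(I)$ are type III factors, they increase with $I$, and they commute for disjoint intervals (\emph{locality}).
Their union, without closure, is denoted by $\cA_\infty$.

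We assume that $\cA$ is \emph{strongly additive}: if removing a point from $I$ leaves $I_1$ and $I_2$, then $\cA(I_1)$ and $\cA(I_2)$ generate the von Neumann algebra $\cA(I)$.
This implies \emph{Haag duality on $\RR$}: an operator commuting with $\cA(L)$ for all intervals $L\subset I^\perp$ lies in $\cA(I)$.

The group $\Aut(\cA)$ consists of the unitaries which fix the vacuum and normalize the algebra of each interval of $S^1$.
For $g\in\Aut(\cA)$ we write $g(m)=gmg^{-1}$, and $\gamma_g(\rho)=g\circ\rho\circ g^{-1}$ for $\rho\in\End(\cA_\infty)$.

A M\"obius covariant subnet $\cB\subset\cA$ is identified with its restriction to its own vacuum Hilbert space, on which $\cB_\infty$ acts faithfully.
The index $[\cA:\cB]=[\cA(I):\cB(I)]$ is independent of $I$.
The subgroup of $\Aut(\cA)$ normalizing all local algebras of $\cB$ is $\Aut(\cA,\cB)$.

\subsection{Twisted representations}

Let $g\in\Aut(\cA)$.
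Following~\cite{Mueg05}, we call $\rho\in\End(\cA_\infty)$ \emph{$g$-localized in $I$} if it is the identity on $\cA(L)$ for all $L<I$ and equals $g$ on $\cA(L)$ for all $L>I$.
A \emph{transporter} of $\rho$ to an interval $K$ is a unitary $U\in\cA_\infty$ such that $\Ad U\circ\rho$ is $g$-localized in $K$.
We denote by $\Delta^g_\cA(I)$ the set of endomorphisms which are $g$-localized in $I$ and have a transporter to every interval.

Let $\rho\in\Delta^g_\cA(I)$ and let $U$ be a transporter to $K$.
Haag duality gives $\rho(\cA(I))\subset\cA(I)$ and $U\in\cA(I\vee K)$.
For every interval $J$ and $m\in\cA(J)$, the definition of $U$ gives
\begin{equation}\label{eq:transport}
\rho(m)=U^*g(m)U\quad\text{if }K<J,\qquad\qquad \rho(m)=U^*mU\quad\text{if }K>J.
\end{equation}
In particular $\rho$ is normal on each $\cA(J)$.

Let $\rho\in\Delta^g_\cA(I)$, $\tau\in\Delta^h_\cA(I)$ and $K_-<I<K_+$.
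Choose transporters $U$ of $\rho$ to $K_-$ and $V$ of $\tau$ to $K_+$.
M\"uger's \emph{crossed braiding}~\cite[Proposition 2.17]{Mueg05} is the unitary
\begin{equation}\label{eq:cplus}
c^+(\rho,\tau)=\gamma_g(\tau)(U^*)\,U .
\end{equation}
We will need its other familiar expressions; compare \cite[Lemma 2.3]{BE1}.

\begin{lemma}\label{lem:braid}
We have $c^+(\rho,\tau)=g(V)^*U^*g(V)U=g(V)^*\rho(V)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:transport} to $\tau$ and $g^{-1}(U^*)\in\cA(K_-\vee I)$, and then to $\rho$ and $V\in\cA(I\vee K_+)$.
\end{proof}

The last expression does not involve $U$, and \eqref{eq:cplus} does not involve $V$, so $c^+$ is independent of all choices.
If $\theta\in\Delta^e_\cA(I)$ is untwisted, the \emph{opposite braiding} is $c^-(\tau,\theta)=c^+(\theta,\tau)^*$.
By the lemma,
\begin{equation}\label{eq:cminus}
c^-(\tau,\theta)=\theta(V^*)\,V .
\end{equation}

\section{$\alpha$-induction for twisted representations}\label{sec:ind}

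\subsection{Assumptions and notations}

From now on $\cB\subset\cA$ is an inclusion of strongly additive local M\"obius covariant nets with $[\cA:\cB]=d^2<\infty$, and $\iota\colon\cB_\infty\to\cA_\infty$ is the inclusion map.
The letters $g,h,k$ denote elements of a subgroup $G<\Aut(\cA,\cB)$, which need not be compact.
We use the same letters for their restrictions to $\cB$; thus our $\Delta^g_\cB$ is the $\Delta^{g'}_\cB$ of~\cite{Noj20}.

The definitions of induction and restriction rest on the following result of Longo and Rehren \cite[Theorem 3.2, Corollary 3.3 and Section 4]{LR95}; see also \cite[Section 2.4]{BE1}.

\begin{proposition}\label{prop:LR}
For every interval $K$ there are a homomorphism $\ib_K\colon\cA_\infty\to\cB_\infty$ and elements $w_K\in\cB(K)$, $v_K\in\cA(K)$ such that $(\ib_K|_{\cA(J)},w_K,v_K)$ is a standard solution for $\cB(J)\subset\cA(J)$ whenever $J\supset K$.
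\end{proposition}

By Lemma~\ref{lem:frob}(i), for every interval $K$ we have
\begin{equation}\label{eq:gen}
\cA_\infty=\cB_\infty v_K,\qquad\text{and the coefficient in $\cB_\infty$ is unique.}
\end{equation}
Fix an interval $I_0$, write $(\ib,w,v)$ for the triple belonging to $K=I_0$, and put $\theta=\ib\iota$.

\begin{lemma}\label{lem:basic}
Let $K$ be an interval.
\begin{enumerate}
\item[(i)] We have $\ib_K=\Ad u_K\circ\ib$ for a unitary $u_K\in\cB_\infty$, and $\ib_K$ is the identity on $\cB(L)$ for $L\subset K^\perp$. Hence $\theta\in\Delta^e_\cB(I_0)$.
\item[(ii)] If $y\in\cA_\infty$ commutes with $\cB(L)$ for all $L\subset K^\perp$, then $y\in\cA(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Uniqueness of standard solutions over $I_0\vee K$ gives a unitary $u_K$ with $v_K=u_Kv$.
Now compare coefficients in $\ib_K(m)u_Kv=v_Km=u_K\ib(m)v$, and in $\ib_K(n)v_K=v_Kn=nv_K$ for $n\in\cB(L)$.

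(ii) Write $y=nv_K$.
For $b\in\cB(L)$ we have $0=yb-by=(nb-bn)v_K$, so $n$ commutes with $b$.
Haag duality for $\cB$ gives $n\in\cB(K)$.
\end{proof}

For $\rho_1,\rho_2\in\End(\cA_\infty)$ preserving $\cA(I_0)$, we write $\Hom_{\cA(I_0)}(\rho_1,\rho_2)$ for the intertwiner space of their restrictions to $\cA(I_0)$, and similarly for $\cB(I_0)$.
Dimensions carry the same subscripts.
We also put
\[
\Hom_{\cB(I_0),\cA(I_0)}(\rho_1\iota,\rho_2\iota)=\{t\in\cA(I_0):t\rho_1(n)=\rho_2(n)t\ \text{ for all }n\in\cB(I_0)\}.
\]

\subsection{Definition of induction}

The triple $(g\ib g^{-1},g(w),g(v))$ is again a standard solution for $\cB(I_0)\subset\cA(I_0)$.
So there is a unique unitary $z_g\in\cB(I_0)$ with $g(v)=z_g^*v$.
Applying $g$ to $vm=\ib(m)v$ and comparing coefficients, we find
\begin{equation}\label{eq:z}
z_g\,g(\ib(m))\,z_g^*=\ib(g(m))\qquad(m\in\cA_\infty).
\end{equation}
In particular $\Ad z_g\circ\gamma_g(\theta)=\theta$.

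\begin{lemma}\label{lem:def}
Let $\lambda\in\Delta^g_\cB(I_0)$ and $J\supset I_0$.
Let $U,V\in\cB_\infty$ be transporters of $\lambda$ to intervals $K_-<J$ and $K_+>J$, respectively.
Then for $m\in\cA(J)$,
\[
\Ad(z_gc^+(\lambda,\theta))\circ\lambda\circ\ib(m)=\ib(U^*g(m)U),\qquad
\Ad(c^-(\lambda,\theta))\circ\lambda\circ\ib(m)=\ib(V^*mV).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cplus} and \eqref{eq:z}, $z_gc^+(\lambda,\theta)=\ib(U^*)z_gU$.
Since $\ib(m)\in\cB(J)$, the map $\Ad U\circ\lambda$ sends $\ib(m)$ to $g(\ib(m))$, which $\Ad z_g$ sends to $\ib(g(m))$.
This proves the first formula.
For the second, $c^-(\lambda,\theta)=\ib(V^*)V$ by \eqref{eq:cminus}, and $\Ad V\circ\lambda$ fixes $\ib(m)$.
\end{proof}

Both right-hand sides lie in the range of the injective map $\ib$, so Nojima's definition makes sense.

\begin{definition}
For $\lambda\in\Delta^g_\cB(I_0)$, the \emph{induced endomorphisms} of $\cA_\infty$ are
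\[
\ap\lambda=\ib^{-1}\circ\Ad(z_gc^+(\lambda,\theta))\circ\lambda\circ\ib,\qquad
\am\lambda=\ib^{-1}\circ\Ad(c^-(\lambda,\theta))\circ\lambda\circ\ib .
\]
\end{definition}

With $J$, $U$ and $V$ as in the lemma, we have
\begin{equation}\label{eq:alpha}
\ap\lambda(m)=U^*g(m)U,\qquad\am\lambda(m)=V^*mV\qquad(m\in\cA(J)).
\end{equation}
Only these formulas will be used below.

\subsection{Basic properties of induced endomorphisms}

\begin{proposition}\label{prop:half}
Let $\lambda\in\Delta^g_\cB(I_0)$.
\begin{enumerate}
\item[(i)] $\ap\lambda$ is the unique endomorphism of $\cA_\infty$ which extends $\lambda$ and equals $g$ on $\cA(L)$ for all $L>I_0$.
\item[(ii)] $\am\lambda$ is the unique endomorphism of $\cA_\infty$ which extends $\lambda$ and is the identity on $\cA(L)$ for all $L<I_0$.
\end{enumerate}
Both are normal on each local algebra and preserve $\cA(I_0)$.
\end{proposition}

\begin{proof}
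By \eqref{eq:alpha} and \eqref{eq:transport}, both are locally normal extensions of $\lambda$.
For $L>I_0$, use \eqref{eq:alpha} with $J=I_0\vee L$, and note that $U\in\cB(K_-\vee I_0)$ commutes with $\cA(L)$.
For $L<I_0$, the same applies to $V\in\cB(I_0\vee K_+)$.
Uniqueness follows from $\cA_\infty=\cB_\infty v_L$.
Finally, the image of $\cA(I_0)$ commutes with $\lambda(\cB(L))=\cB(L)$ for all $L\subset I_0^\perp$, so it lies in $\cA(I_0)$ by Lemma~\ref{lem:basic}(ii).
\end{proof}

Uniqueness gives multiplicativity and covariance without computation: for $\mu\in\Delta^h_\cB(I_0)$,
\[
\ap\lambda\alpha^{h;+}_\mu=\alpha^{gh;+}_{\lambda\mu},\qquad
\am\lambda\am\mu=\am{\lambda\mu},\qquad
\gamma_k(\ap\lambda)=\alpha^{kgk^{-1};+}_{\gamma_k(\lambda)},\qquad
\gamma_k(\am\lambda)=\am{\gamma_k(\lambda)}.
\]

\subsection{Intertwiner spaces of induced endomorphisms}

Consider the endomorphisms of $\cA_\infty$ which are normal on each local algebra and preserve $\cA(I_0)$.
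We single out two classes among them.
\begin{itemize}
\item $\cS^{g;+}$: those equal to the identity on $\cB(L)$ for all $L<I_0$ and to $g$ on $\cA(L)$ for all $L>I_0$.
\item $\cS^{g;-}$: those equal to the identity on $\cA(L)$ for all $L<I_0$ and to $g$ on $\cB(L)$ for all $L>I_0$.
\end{itemize}
By Proposition~\ref{prop:half} and the definition of $\Delta^g_\cA(I_0)$, for $\lambda\in\Delta^g_\cB(I_0)$ we have
\begin{equation}\label{eq:classes}
\ap\lambda\in\cS^{g;+},\qquad\am\lambda\in\cS^{g;-},\qquad\Delta^g_\cA(I_0)\subset\cS^{g;+}\cap\cS^{g;-}.
\end{equation}

\begin{lemma}\label{lem:key}
If $\rho_1,\rho_2$ both lie in $\cS^{g;+}$, or both lie in $\cS^{g;-}$, then
\[
\Hom_{\cB(I_0),\cA(I_0)}(\rho_1\iota,\rho_2\iota)=\Hom_{\cA(I_0)}(\rho_1,\rho_2)=\Hom(\rho_1,\rho_2).
\]
\end{lemma}

\begin{proof}
The first space contains the second.
The second contains the third, because an element of the third commutes with $\cB(L)$ for all $L\subset I_0^\perp$ and so lies in $\cA(I_0)$ by Lemma~\ref{lem:basic}(ii).

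Let $t$ belong to the first space, and consider the algebra
\[
T=\{m\in\cA_\infty: t\rho_1(m)=\rho_2(m)t\}\supset\cB(I_0).
\]
By locality, $t$ commutes with $\cA(L)$ for $L\subset I_0^\perp$.
Hence $T$ contains $\cB(L)$ for every such $L$, and it contains $\cA(L)$ for every $L$ on one side of $I_0$: the right for $\cS^{g;+}$, the left for $\cS^{g;-}$.
For $J\supset I_0$ the algebra $T\cap\cB(J)$ is $\sigma$-weakly closed by normality, so it equals $\cB(J)$ by strong additivity.
Thus $T$ contains $\cB_\infty$ and some $v_L$.
By \eqref{eq:gen}, $T=\cA_\infty$.
\end{proof}

Our first application is \cite[Theorem 4.11]{Noj20}.

\begin{theorem}\label{thm:int}
For $\lambda,\mu\in\Delta^g_\cB(I_0)$,
\[
\Hom_{\cA(I_0)}(\ap\lambda,\ap\mu)=\Hom_{\cB(I_0),\cA(I_0)}(\iota\lambda,\iota\mu)=\Hom_{\cA(I_0)}(\am\lambda,\am\mu),
\]
and this space has dimension $\langle\theta\lambda,\mu\rangle_{\cB(I_0)}$.
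\end{theorem}

\begin{proof}
The equalities follow from \eqref{eq:classes} and Lemma~\ref{lem:key}.
Taking adjoints and using Lemma~\ref{lem:frob}(ii) for $\cB(I_0)\subset\cA(I_0)$, we get
$\langle\iota\lambda,\iota\mu\rangle=\langle\iota\mu,\iota\lambda\rangle=\langle\mu,\theta\lambda\rangle=\langle\theta\lambda,\mu\rangle$.
\end{proof}

\subsection{Common subsectors of the two inductions}

We first move the half-lines of Proposition~\ref{prop:half}.

\begin{lemma}\label{lem:move}
Let $X\in\cB_\infty$ be a transporter of $\lambda\in\Delta^g_\cB(I_0)$ to $K$.
Then $\Ad X\circ\ap\lambda$ equals $g$ on $\cA(L)$ for $L>K$, and $\Ad X\circ\am\lambda$ is the identity on $\cA(L)$ for $L<K$.
\end{lemma}

\begin{proof}
Use \eqref{eq:alpha} with $J\supset I_0\cup K\cup L$.
The unitaries $UX^*$ and $VX^*$ are transporters of $\Ad X\circ\lambda$ to $K_-$ and $K_+$.
So $UX^*\in\cB(K_-\vee K)$ commutes with $\cA(L)$ if $L>K$, and $VX^*\in\cB(K\vee K_+)$ commutes with $\cA(L)$ if $L<K$.
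\end{proof}

The following is \cite[Theorem 4.14]{Noj20}.

\begin{theorem}\label{thm:sub}
Let $\beta\in\End(\cA_\infty)$ and $\lambda,\mu\in\Delta^g_\cB(I_0)$.
If there are isometries $t\in\Hom(\beta,\ap\lambda)$ and $s\in\Hom(\beta,\am\mu)$ in $\cA(I_0)$, then $\beta\in\Delta^g_\cA(I_0)$.
\end{theorem}

\begin{proof}
We have $\beta=t^*\ap\lambda(\cdot)t=s^*\am\mu(\cdot)s$.
By Proposition~\ref{prop:half} and locality, the first expression equals $g$ to the right of $I_0$, and the second is the identity to the left.
So $\beta$ is $g$-localized in $I_0$.

Given an interval $K$, choose transporters $X$ of $\lambda$ and $Y$ of $\mu$ to $K$.
Put $\rho_+=\Ad X\circ\ap\lambda$ and $\rho_-=\Ad Y\circ\am\mu$.
Their restrictions to $\cB_\infty$ are $g$-localized in $K$, so Lemma~\ref{lem:basic}(ii) shows that
\[
p=Xtt^*X^*\in\Hom(\rho_+,\rho_+)\qquad\text{and}\qquad x=Yst^*X^*\in\Hom(\rho_+,\rho_-)
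\]
lie in $\cA(K)$.
This factor is of type III, so it contains an isometry $y$ with $yy^*=p$.
Then $W=y^*Xt$ is unitary, and $y=XtW^*$ and $xy=YsW^*$ are isometries in $\cA(K)$ which intertwine $\Ad W\circ\beta$ with $\rho_+$ and $\rho_-$, respectively.
By Lemma~\ref{lem:move}, the argument of the first paragraph shows that $\Ad W\circ\beta$ is $g$-localized in $K$.
\end{proof}

\subsection{The $\alpha\sigma$-reciprocity formula}

\begin{definition}
The \emph{$\sigma$-restriction} of $\beta\in\End(\cA_\infty)$ is $\sigma_\beta=\ib\circ\beta\circ\iota\in\End(\cB_\infty)$.
\end{definition}

We come to the main theorem, \cite[Theorem 4.20]{Noj20}.

\begin{theorem}\label{thm:rec}
For $\lambda\in\Delta^g_\cB(I_0)$ and $\beta\in\Delta^g_\cA(I_0)$,
\[
\Hom_{\cA(I_0)}(\ap\lambda,\beta)=\Hom_{\cB(I_0),\cA(I_0)}(\iota\lambda,\beta\iota)=\Hom_{\cA(I_0)}(\am\lambda,\beta).
\]
This space also equals $\Hom(\ap\lambda,\beta)$ and $\Hom(\am\lambda,\beta)$, and $t\mapsto\ib(t)w$ maps it bijectively onto $\Hom_{\cB(I_0)}(\lambda,\sigma_\beta)$.
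In particular,
\[
\langle\ap\lambda,\beta\rangle_{\cA(I_0)}=\langle\lambda,\sigma_\beta\rangle_{\cB(I_0)}=\langle\am\lambda,\beta\rangle_{\cA(I_0)}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:classes}, Lemma~\ref{lem:key} applies to the pairs $(\ap\lambda,\beta)$ and $(\am\lambda,\beta)$, and both induced endomorphisms extend $\lambda$.
The bijection is Lemma~\ref{lem:frob}(ii) for $\cB(I_0)\subset\cA(I_0)$.
\end{proof}

As a consequence we obtain the converse of Theorem~\ref{thm:sub}.

\begin{corollary}\label{cor:all}
If $\beta\in\Delta^g_\cA(I_0)$, then $\sigma_\beta\in\Delta^g_\cB(I_0)$, and $d^{-1/2}v$ is an isometry in both $\Hom(\beta,\ap{\sigma_\beta})$ and $\Hom(\beta,\am{\sigma_\beta})$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:basic}(i), $\sigma_\beta$ is $g$-localized in $I_0$.
By the same lemma, if $Q$ is a transporter of $\beta$ to $K$, then $\Ad(u_K\ib(Q))\circ\sigma_\beta=\ib_K\circ\Ad Q\circ\beta\circ\iota$ is $g$-localized in $K$.
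So $\sigma_\beta\in\Delta^g_\cB(I_0)$.
Since $v^*\sigma_\beta(n)=\beta(n)v^*$ for $n\in\cB(I_0)$, Theorem~\ref{thm:rec} applies to $v^*$.
\end{proof}

\subsection{Relative braiding}

Let $\beta\in\Delta^g_\cA(I_0)$ and $\delta\in\Delta^h_\cA(I_0)$.
Choose $\lambda\in\Delta^g_\cB(I_0)$, $\mu\in\Delta^h_\cB(I_0)$ and isometries $t\in\Hom(\beta,\ap\lambda)$, $s\in\Hom(\delta,\am\mu)$.
Such data exist by Corollary~\ref{cor:all}, and $t,s\in\cA(I_0)$ by Lemma~\ref{lem:key}.
The \emph{relative braiding} of~\cite{Noj20}, modelled on~\cite{BE3}, is
\[
c^+_r(\beta,\delta)=g(s^*)\;\gamma_g(\am\mu)(t^*)\;c^+(\lambda,\mu)\;\ap\lambda(s)\;t .
\]
The last result is \cite[Theorem 4.25]{Noj20}.

\begin{theorem}
For every choice of $\lambda,\mu,t,s$, the operator $c^+_r(\beta,\delta)$ equals the crossed braiding $c^+(\beta,\delta)$ of $\cA$.
\end{theorem}

\begin{proof}
Fix $K_-<I_0<K_+$ and put $J_\pm=I_0\vee K_\pm$.
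Let $U,P\in\cA(J_-)$ be transporters of $\lambda,\beta$ to $K_-$, and let $V,Q\in\cA(J_+)$ be transporters of $\mu,\delta$ to $K_+$, with $U,V\in\cB_\infty$.
Write $C(x,y)=g(y)^*x^*g(y)x$.
By Lemma~\ref{lem:braid}, $c^+(\lambda,\mu)=C(U,V)$ and $c^+(\beta,\delta)=C(P,Q)$.
By \eqref{eq:alpha},
\[
c^+_r(\beta,\delta)=g(s^*)\cdot g(V)^*t^*g(V)\cdot C(U,V)\cdot U^*g(s)U\cdot t=C(Ut,Vs).
\]
Consider the isometries $a=UtP^*$ and $b=VsQ^*$.
For $m\in\cA(J_+)$, the relation $t\beta(m)=\ap\lambda(m)t$ reads $tP^*g(m)P=U^*g(m)Ut$.
So $a$ commutes with $\cA(J_+)$, and in particular with $g(Vs)$.
For $m\in\cA(J_-)$, the relation $s\delta(m)=\am\mu(m)s$ reads $sQ^*mQ=V^*mVs$.
So $b$ commutes with $\cA(J_-)$, and hence $g(b)$ commutes with $P^*$.
Cancelling $a^*a=1$ and then $g(b)^*g(b)=1$, we obtain
\[
C(Ut,Vs)=C(aP,Vs)=C(P,Vs)=C(P,bQ)=C(P,Q).\qedhere
\]
\end{proof}

\end{document}
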